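\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\bdy}{\partial}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cn}{\mathbb{C}^n}

\begin{document}

\title[Local and global visibility via shortest exits]
{Local and global visibility in complex manifolds\\ via shortest exits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Masanta's theorem that a Kobayashi hyperbolic domain in a complex
manifold has (weakly) visible boundary if and only if it is hyperbolically imbedded and its
boundary is locally (weakly) visible. Neither completeness nor relative compactness is assumed.
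The proof rests on one observation: along a nearly shortest path out of a neighbourhood, the
triangle inequality alone makes the error in Royden's localization lemma integrable.
\end{abstract}

\keywords{Complex manifolds, hyperbolic imbedding, Kobayashi metric, localization, visibility}
\subjclass[2020]{Primary: 32F45, 32Q45; Secondary: 53C23}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

Visibility with respect to the Kobayashi distance $K_\Omega$ asks that almost-geodesics running
between two different parts of $\bdy\Omega$ pass through a fixed compact subset of $\Omega$.
Bharali--Zimmer \cite{BZ17,BZ23} introduced it for domains in $\Cn$, and Masanta \cite{Mas}
carried it over to domains in complex manifolds. The first main result of \cite{Mas}, stated
there in two versions as Theorems~1.5 and~1.6, is that visibility can be tested locally on
$\bdy\Omega$. We give a simpler proof of that result, in both versions and under the same
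hypotheses. The other results of \cite{Mas} are not discussed here.

\subsection{Local and global visibility}
Throughout, $X$ is a complex manifold, neighbourhoods are open subsets of $X$, and the distance
to the empty set is $+\infty$. The following notions are those of \cite{Mas}. Almost-geodesics
are recalled in Section~\ref{SS:AG}.

\begin{definition}\label{D:visible}
Let $\Omega\varsubsetneq X$ be a Kobayashi hyperbolic domain. Two distinct points
$p,q\in\bdy\Omega$ satisfy the \emph{visibility condition with respect to $K_\Omega$} if they
have neighbourhoods $W_p$, $W_q$, with disjoint closures, for which the following holds:
\begin{itemize}[leftmargin=25pt]
 \item[$(*)$] for all $\lambda\geq1$ and $\kappa\geq0$, some compact subset of $\Omega$ meets
 every $(\lambda,\kappa)$-almost-geodesic of $\Omega$ from $W_p$ to $W_q$.
\end{itemize}
The \emph{weak visibility condition} requires $(*)$ just for $\lambda=1$. The boundary
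$\bdy\Omega$ is \emph{(weakly) visible} if any two distinct points of it satisfy the (weak)
visibility condition.
\end{definition}

\begin{definition}\label{D:local}
The boundary $\bdy\Omega$ is \emph{locally (weakly) visible} if each $p\in\bdy\Omega$ has
neighbourhoods $N\subseteq U$ such that $D:=U\cap\Omega$ is a Kobayashi hyperbolic domain and
any two distinct points of $N\cap\bdy\Omega$ satisfy the (weak) visibility condition with
respect to $K_D$.
\end{definition}

\begin{definition}\label{D:imbedded}
A domain $\Omega$ is \emph{hyperbolically imbedded} in $X$ if, whenever $V$ is a neighbourhood
of a point $x\in\overline\Omega$, there is a neighbourhood $W$ of $x$ with
$\overline W\subset V$ and $K_\Omega(\overline W\cap\Omega,\Omega\setminus V)>0$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.5]{Mas}}]\label{T:strong}
For a Kobayashi hyperbolic domain $\Omega\varsubsetneq X$, the following are equivalent:
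\begin{itemize}[leftmargin=25pt]
 \item[$(a)$] $\Omega$ is hyperbolically imbedded and $\bdy\Omega$ is locally visible;
 \item[$(b)$] $\bdy\Omega$ is visible.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.6]{Mas}}]\label{T:weak}
For a Kobayashi hyperbolic domain $\Omega\varsubsetneq X$, the following are equivalent:
\begin{itemize}[leftmargin=25pt]
 \item[$(a)$] $\Omega$ is hyperbolically imbedded and $\bdy\Omega$ is locally weakly visible;
 \item[$(b)$] $\bdy\Omega$ is weakly visible.
\end{itemize}
\end{theorem}

\subsection{Earlier proofs, and what is new}
In $\Cn$, the passage from local to global visibility was studied by Bracci \emph{et al.}
\cite{BGNT} for bounded complete domains, and then without completeness by
Nikolov--\"Okten--Thomas \cite{NOT} and Chandel \emph{et al.} \cite{CGMS}.

The difficulty lies in $(a)\Rightarrow(b)$ of Theorem~\ref{T:weak}. Near $p$, Royden's lemma
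compares the Kobayashi metrics of $D$ and $\Omega$ up to a factor. That is enough for
Theorem~\ref{T:strong}, where $\lambda$ may be enlarged. When $\lambda$ must stay equal to $1$,
one needs an additive error. The proofs in \cite{NOT,CGMS,Mas} obtain it by the method of
Sarkar \cite[Lemmas~3.3--3.5]{Sar}, which builds on \cite{BNT} and has recently been extended
in \cite{RS}. For a small neighbourhood $V$ of $p$, they proceed as follows.
\begin{enumerate}[leftmargin=25pt]
 \item Local visibility is used to bound $K_D(z,D\setminus V)$ from below by the distance
 from $z$ to a base point.
 \item The quantities $K_D(z,D\setminus V)$ and $K_\Omega(z,\Omega\setminus V)$ are compared
 up to a factor.
 \item From (1) and (2), $K_\Omega(\,\cdot\,,\Omega\setminus V)$ is shown to grow linearly
 along any almost-geodesic near $p$, on both sides of a suitably chosen point.
 \item Royden's estimate is integrated along that almost-geodesic.
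 \item The path is reparametrized by its length in $D$. To keep it absolutely continuous one
 needs a separate theorem \cite{BM} or an approximation argument \cite[Section~2.3]{CGMS}.
\end{enumerate}

We localize only the \emph{nearly shortest exits} from $V$. For these the linear growth is just
the triangle inequality, so (4) can be carried out without (1)--(3) and without any visibility
hypothesis (Lemma~\ref{L:length}). Local visibility then forces such exits to meet a compact
set (Lemma~\ref{L:exit}). This one fact finishes the proof. Applied at both $p$ and $q$, it
shows that an almost-geodesic from near $p$ to near $q$ begins with a nearly shortest exit,
to which it applies again. Step (5) is not needed either, because almost-geodesics need not
have unit speed and a Lipschitz change of time suffices (Lemma~\ref{L:short}).

Several ingredients are borrowed. Integrating Royden's estimate to get an additive error is an
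idea of \cite{BNT,Sar}. Nearly shortest exits occur, with a multiplicative error, in Sarkar's
proof of (2), and Lemma~\ref{L:length} is an additive counterpart of an estimate of Kim--Ma
\cite{KM}. Bounding a length from below by the exit distances of the two endpoints is
classical; see \cite{FR}. The change of time is a standard device of metric geometry
\cite[Lemma~1.1.4]{AGS}. Finally, Lemma~\ref{L:compact} and the proof of
Theorem~\ref{T:strong} are condensed forms of arguments in \cite{Sar,NOT,Mas}, and we claim no
new idea for them. The only facts about the Kobayashi metric that we quote are the classical
ones in Result~\ref{R:basic}.

\section{Metrical preliminaries and almost-geodesics}\label{S:prelim}

In this section, $M\varsubsetneq X$ is a Kobayashi hyperbolic domain and $k_M$ is its
Kobayashi--Royden metric. We normalize so that $K_\D(0,r)=\tanh^{-1}r$ in the unit disc.
A \emph{path} in $M$ is a map $\gamma:[0,T]\to M$ that is absolutely continuous in local
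charts. Its length is
\[
  l_M(\gamma):=\int_0^T k_M(\gamma(t);\gamma'(t))\,dt .
\]

\subsection{Classical facts}

\begin{result}\label{R:basic}
Let $M$ be as above.
\begin{itemize}[leftmargin=25pt]
 \item[$(a)$] \cite[Theorem~1]{Roy}, \cite[Theorem~3.1]{Ven} Every path has finite length, and
 $K_M(z,w)$ is the infimum of the lengths of the paths in $M$ from $z$ to $w$.
 \item[$(b)$] \cite{Bar} The distance $K_M$ induces the manifold topology of $M$.
 \item[$(c)$] \cite[Lemma~2]{Roy} If $D\subseteq M$ is a subdomain, then $K_M\leq K_D$ on
 $D\times D$, and for every $z\in D$ and every tangent vector $v$ at $z$,
 \[
   k_D(z;v)\leq\coth\big(K_M(z,M\setminus D)\big)\,k_M(z;v).
 \]
\end{itemize}
\end{result}

The last inequality is Royden's lemma. It holds because a holomorphic map $f:\D\to M$ with
$f(0)=z$ sends the disc $\{|\zeta|<\tanh K_M(z,M\setminus D)\}$ into $D$.

\subsection{Almost-geodesics and short paths}\label{SS:AG}

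\begin{definition}
Let $\lambda\geq1$ and $\kappa\geq0$. A path $\sigma:[0,T]\to M$ is a
\emph{$(\lambda,\kappa)$-almost-geodesic} if $k_M(\sigma;\sigma')\leq\lambda$ almost everywhere
and
\[
  \lambda^{-1}|s-t|-\kappa\leq K_M(\sigma(s),\sigma(t))\leq\lambda|s-t|+\kappa
  \qquad\text{for all } s,t\in[0,T].
\]
Following \cite{Vai}, we call $\sigma$ \emph{$\kappa$-short} in $M$ if
$l_M(\sigma)\leq K_M(\sigma(0),\sigma(T))+\kappa$.
\end{definition}

\begin{lemma}\label{L:short}
Every $(1,\kappa)$-almost-geodesic is $\kappa$-short. Every $\kappa$-short path can be
reparametrized as a $(1,\kappa+1)$-almost-geodesic.
\end{lemma}

\begin{proof}
For the first statement, $l_M(\sigma)\leq T\leq K_M(\sigma(0),\sigma(T))+\kappa$. For the
second, let $\gamma:[0,T]\to M$ be $\kappa$-short, with $T>0$, and put
\[
  \tau(t):=t/T+l_M(\gamma|_{[0,t]}),\qquad S:=\tau(T)=1+l_M(\gamma).
\]
The function $\tau$ is absolutely continuous, with
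$\tau'=1/T+k_M(\gamma;\gamma')$ almost everywhere. So $\tau^{-1}$ is increasing and Lipschitz,
and $\sigma:=\gamma\circ\tau^{-1}:[0,S]\to M$ is a path. Since $\tau$ maps null sets to null
sets, the chain rule gives $k_M(\sigma;\sigma')\leq1$ almost everywhere. Hence
$K_M(\sigma(s),\sigma(t))\leq t-s$ for $s\leq t$. The lower bound follows from
\[
  S-1-\kappa\leq K_M(\sigma(0),\sigma(S))\leq s+K_M(\sigma(s),\sigma(t))+(S-t). \qedhere
\]
\end{proof}

\begin{lemma}\label{L:compact}
Let $A,B\subset X$ be disjoint compact sets, and let $\lambda\geq1$, $\kappa\geq0$.
\begin{itemize}[leftmargin=25pt]
 \item[$(a)$] If all pairs in $(A\cap\bdy M)\times(B\cap\bdy M)$ satisfy the visibility
 condition with respect to $K_M$, then some compact subset of $M$ meets every
 $(\lambda,\kappa)$-almost-geodesic of $M$ from $A$ to $B$.
 \item[$(b)$] If all these pairs satisfy the weak visibility condition, then some compact
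 subset of $M$ meets every $\kappa$-short path in $M$ from $A$ to $B$.
\end{itemize}
\end{lemma}

\begin{proof}
If $(a)$ fails, there is a sequence of $(\lambda,\kappa)$-almost-geodesics from $A$ to $B$ that
eventually avoids each compact subset of $M$. Along a subsequence, their endpoints converge to
points $\xi\in A$ and $\eta\in B$, which must lie on $\bdy M$. This contradicts the visibility
condition for $\xi,\eta$. For $(b)$, use Lemma~\ref{L:short} and apply the same argument to
$(1,\kappa+1)$-almost-geodesics.
\end{proof}

\section{The proofs of Theorems~\ref{T:strong} and~\ref{T:weak}}\label{S:proofs}

Suppose a path $\gamma$ in $\Omega$ starts in an open set $V$ and ends outside it. Its
\emph{exit arc} from $V$ is $\gamma|_{[0,a]}$, where $a$ is the first time at which
$\gamma(a)\notin V$. This arc lies in $\overline V\cap\Omega$ and ends on $\bdy V$.

Both proofs of $(a)\Rightarrow(b)$ use the following set-up. Assume condition $(a)$ of either
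theorem. Let $p\in\bdy\Omega$, and let $N$, $U$ and $D=U\cap\Omega$ be as in
Definition~\ref{D:local}. Since $\Omega$ is hyperbolically imbedded, there are arbitrarily small
neighbourhoods $W\Subset V\Subset N$ of $p$, and a number $\delta>0$, such that
\begin{equation}\label{E:delta}
  K_\Omega(z,\Omega\setminus D)\geq\delta\qquad\text{for all } z\in\overline V\cap\Omega .
\end{equation}
Note that $\overline V\cap\Omega\subseteq D$. As $N\cap\bdy D=N\cap\bdy\Omega$, the relevant
part of Lemma~\ref{L:compact} applies with
\begin{equation}\label{E:data}
  M=D,\qquad A=\overline W,\qquad B=\bdy V .
\end{equation}
Given distinct points $p,q\in\bdy\Omega$, we make these choices at both points, so that
$\overline{V_p}\cap\overline{V_q}=\emptyset$. We shall verify $(*)$ for the resulting
neighbourhoods $W_p$ and $W_q$, which do not depend on $\lambda$ or $\kappa$.

\begin{proof}[The proof of Theorem~\ref{T:strong}]
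$(a)\Rightarrow(b)$. Let $\sigma$ be a $(\lambda,\kappa)$-almost-geodesic of $\Omega$ from $W_p$
to $W_q$, and let $\alpha$ be its exit arc from $V_p$. With $D$ and $\delta$ chosen at $p$, put
$\lambda':=\lambda\coth\delta$. By \eqref{E:delta} and Royden's lemma,
$k_D(\alpha;\alpha')\leq\lambda'$ almost everywhere. Therefore
\[
  |s-t|/\lambda'-\kappa\leq K_\Omega(\alpha(s),\alpha(t))\leq K_D(\alpha(s),\alpha(t))
  \leq\lambda'|s-t| .
\]
Thus $\alpha$ is a $(\lambda',\kappa)$-almost-geodesic of $D$ from $W_p$ to $\bdy V_p$. By
Lemma~\ref{L:compact}$(a)$, it meets a compact subset of $D$ that is independent of $\sigma$.

\smallskip
$(b)\Rightarrow(a)$. Local visibility holds with $N=U=X$. We prove that $\Omega$ is
hyperbolically imbedded, using only that $\bdy\Omega$ is \emph{weakly} visible. Let $V$ be a
neighbourhood of $x\in\overline\Omega$. Shrinking $V$, we may assume that $\overline V$ is
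compact and $\Omega\not\subseteq V$. Choose a neighbourhood $W\Subset V$ of $x$. By
Lemma~\ref{L:compact}$(b)$, some compact set $L\subset\Omega$ meets every $1$-short path in
$\Omega$ from $\overline W$ to $\bdy V$. The sets $\overline W\cap\Omega$ and
$\Omega\setminus V$ are disjoint and closed in $\Omega$. So, by Result~\ref{R:basic}$(b)$, the
function
\[
  \varphi(z):=K_\Omega(z,\overline W\cap\Omega)+K_\Omega(z,\Omega\setminus V)
\]
is continuous and positive on $\Omega$. Choose $m\in(0,1]$ with $\varphi\geq m$ on $L$. If a
path from $\overline W\cap\Omega$ to $\Omega\setminus V$ had length less than $m$, its exit arc
would be $1$-short. It would then contain a point $z\in L$, and $\varphi(z)<m$, which is
impossible. Hence $K_\Omega(\overline W\cap\Omega,\Omega\setminus V)\geq m$.
\end{proof}

For Theorem~\ref{T:weak} we need two lemmas. The first does not involve visibility.

\begin{lemma}\label{L:length}
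For $\delta>0$ and $\kappa\geq0$ there is a constant $C=C(\delta,\kappa)$ with the following
property. Let $D$ be a subdomain of a Kobayashi hyperbolic domain $\Omega$, and let
$\gamma:[0,T]\to D$ be a path such that
\[
  K_\Omega(\gamma(t),\Omega\setminus D)\geq\delta\ \text{ for all } t,
  \qquad l_\Omega(\gamma)\leq K_\Omega(\gamma(0),\Omega\setminus D)+\kappa .
\]
Then $l_D(\gamma)\leq l_\Omega(\gamma)+C$.
\end{lemma}

\begin{proof}
Let $u(t):=l_\Omega(\gamma|_{[t,T]})$ be the length that remains at time $t$. By the triangle
inequality,
\[
  K_\Omega(\gamma(t),\Omega\setminus D)
  \geq K_\Omega(\gamma(0),\Omega\setminus D)-l_\Omega(\gamma|_{[0,t]})\geq u(t)-\kappa .
\]
Put $g(s):=\coth\max\{\delta,s-\kappa\}$. This function is continuous, and $g-1$ is positive and
decays exponentially, so $C:=\int_0^\infty(g(s)-1)\,ds$ is finite. As $u$ is absolutely
continuous with $-u'=k_\Omega(\gamma;\gamma')$ almost everywhere, Royden's lemma gives
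\[
  l_D(\gamma)\leq-\int_0^T g(u(t))\,u'(t)\,dt=\int_0^{l_\Omega(\gamma)}g(s)\,ds
  \leq l_\Omega(\gamma)+C. \qedhere
\]
\end{proof}

\begin{lemma}\label{L:exit}
Assume condition $(a)$ of Theorem~\ref{T:weak}, and let $W\Subset V$ be chosen at a boundary
point as in the set-up above. For each $\kappa\geq0$, some compact subset of $\Omega$ meets every
path $\gamma$ in $\Omega$ that joins a point $x\in W$ to $\Omega\setminus V$ and satisfies
\[
  l_\Omega(\gamma)\leq K_\Omega(x,\Omega\setminus V)+\kappa .
\]
\end{lemma}

\begin{proof}
Replacing $\gamma$ by its exit arc from $V$, we may assume that it lies in
$\overline V\cap\Omega\subseteq D$ and ends at a point $x'\in\bdy V$. Lemma~\ref{L:length}
applies, by \eqref{E:delta} and because $\Omega\setminus D\subseteq\Omega\setminus V$. Since
$x'\in\Omega\setminus V$, it yields
\[
  l_D(\gamma)\leq l_\Omega(\gamma)+C\leq K_\Omega(x,x')+\kappa+C\leq K_D(x,x')+\kappa+C .
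\]
So $\gamma$ is a $(\kappa+C)$-short path in $D$ from $W$ to $\bdy V$. Now apply
Lemma~\ref{L:compact}$(b)$ with the data \eqref{E:data}.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:weak}]
$(a)\Rightarrow(b)$. Fix distinct points $p,q\in\bdy\Omega$, and write
\[
  r_p(z):=K_\Omega(z,\Omega\setminus V_p),\qquad r_q(z):=K_\Omega(z,\Omega\setminus V_q).
\]
These are finite, as $V_p$ and $V_q$ are disjoint and both meet $\Omega$. Let $L_p$ and $L_q$ be
the compact sets that Lemma~\ref{L:exit} gives at $p$ and $q$ for $\kappa=1$. Let $c<\infty$ be
the $K_\Omega$-diameter of $L_p\cup L_q$.

Let $x\in W_p\cap\Omega$ and $y\in W_q\cap\Omega$. By Result~\ref{R:basic}$(a)$, some path from
$x$ to $\Omega\setminus V_p$ has length at most $r_p(x)+1$, and this path meets $L_p$. So
$K_\Omega(x,L_p)\leq r_p(x)+1$, and likewise $K_\Omega(y,L_q)\leq r_q(y)+1$. Hence
\begin{equation}\label{E:upper}
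  K_\Omega(x,y)\leq r_p(x)+r_q(y)+c+2 .
\end{equation}

Now let $\kappa\geq0$, and let $\sigma$ be a $(1,\kappa)$-almost-geodesic of $\Omega$ from $x$ to
$y$. Let $\alpha$ be its exit arc from $V_p$. The rest of $\sigma$ joins a point of $\bdy V_p$,
which lies outside $V_q$, to $y$. It therefore has length at least $r_q(y)$. As $\sigma$ is
$\kappa$-short, \eqref{E:upper} gives
\[
  l_\Omega(\alpha)\leq K_\Omega(x,y)+\kappa-r_q(y)\leq r_p(x)+(\kappa+c+2).
\]
Apply Lemma~\ref{L:exit} at $p$, with $\kappa+c+2$ in place of $\kappa$. It shows that $\alpha$,
and hence $\sigma$, meets a compact subset of $\Omega$ that does not depend on $x$, $y$ or
$\sigma$. Thus $p,q$ satisfy the weak visibility condition with respect to $K_\Omega$.

\smallskip
$(b)\Rightarrow(a)$. Local weak visibility holds with $N=U=X$. In the proof of
Theorem~\ref{T:strong}, we showed that weak visibility makes $\Omega$ hyperbolically imbedded.
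\end{proof}

\end{document}
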